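\documentclass[10pt]{iopart}
\begin{document}
\title[Multi-strange yields and diffusion]{Quam Longe Strangeness?
Multi-strange yields from pair production and diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strange antibaryon ratios are derived from the stochastic kinetics of
$s\bar s$ production, annihilation and diffusion in an inhomogeneous
quark-gluon plasma. We obtain exact bounds on the yields, and the
correction to the quark-chemistry ratios for an arbitrary fireball
history. The strangeness correlation volume is calculated, and is found
to be different for yields and for charge correlations.
\end{abstract}

\section{Unde Incipimus}
\subsection{Preamble}
Strange antibaryons signal deconfinement because they can be assembled
from antiquarks made earlier in separate reactions \cite{RM82,KMR86}.
Rafelski's summary of this argument \cite{Raf98} rests on one rule: each
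replacement of a light antiquark by $\bar s$ multiplies the yield by the
same factor. Let $a_k$ be the yield of a primary antibaryon with $k$
strange antiquarks, relative to its yield from a strangeness-saturated
plasma. The rule reads
\begin{equation}\label{old}
a_k=\gamma_{\rm s}^k\,,
\end{equation}
with $\gamma_{\rm s}$ the phase space occupancy. It underlies the estimate
$3\,\overline\Xi/\overline\Lambda\simeq\overline\Lambda/\bar p\simeq1$
of \cite{Raf98}.

Present descriptions of the enhancement from $pp$ to Pb--Pb \cite{ALICE17}
correct this rule for exact strangeness conservation \cite{RD80,HRT00}.
When the carriers have unit strangeness, the corrected form is
\begin{equation}\label{can}
a_k=\gamma_{\rm s}^k\,I_k(2N)/I_0(2N)\,,
\end{equation}
where $N$ is the grand canonical number of pairs in a `correlation volume'.
This volume is fitted \cite{Kra07,VDS19,Cle21}, or identified with a
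causally connected cluster, as in the recent quark-level treatment by
Castorina and Satz \cite{CS26}. The same parameter is used to describe
event-by-event correlations \cite{ALICE24,Vov24}. The kinetic basis of
Eq.\,(\ref{can}) is the master equation of Ko et al.\ \cite{Ko01,Jeo02},
which treats one perfectly mixed volume and gives the Bessel functions in
equilibrium.

Here we keep the recombination picture of \cite{Raf98}, and assume neither
perfect mixing nor chemical equilibrium. There are three results:
\begin{itemize}
\item[(i)] If the strange phase space does not shrink, Eq.\,(\ref{old})
becomes exact once $\gamma_{\rm s}$ is replaced by a random \emph{complex}
number in the unit disc, and an average is taken. This bounds the yields
for every fireball size, reaction rate and diffusion coefficient,
Eqs.\,(\ref{b1})--(\ref{b3}).
\item[(ii)] For any history, the leading correction to Eq.\,(\ref{old}) is
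Eq.\,(\ref{main}), with an error bound uniform in the geometry. For a
uniform plasma with $\gamma_{\rm s}=0.65$, the volume which governs yields
is at least 1.95 times the volume which governs charge balance.
\item[(iii)] Near saturation the $k^2$ law of canonical suppression follows
from the kinetics, with an error bound whose constant does not depend on
the rates, Eq.\,(\ref{sat}). In a large static plasma the correlation
volume is asymptotically $(8\pi Dt)^{3/2}$.
\end{itemize}

Our starting tool is the Poisson representation of Gardiner and Chaturvedi
\cite{GC77}. It has often been applied to annihilation and reversible
reactions \cite{RC99,Del02,QLRO}, where it generally leads to unbounded
complex fields. For some one-species reactions the variable is known to
stay in a real interval \cite{Gar}. I have not seen the confinement to a
disc, or its consequences, elsewhere. That quark density fluctuations
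affect recombination ratios was noted, for example, in \cite{Sha20}.

\subsection{The principles}
Divide the fireball into finitely many cells $x$, holding $s_x$ quarks and
$\bar s_x$ antiquarks, with no strangeness at $t=0$. Gluons and light
quarks form a thermal bath, and strange quarks obey Boltzmann statistics.
Three processes occur:
\begin{itemize}
\item[---] a pair is created in cell $x$ at the rate $L_xz_x^2$;
\item[---] a pair annihilates there at the rate $L_xs_x\bar s_x$;
\item[---] each quark and each antiquark moves from $y$ to $x$ at the rate
$w_{xy}$.
\end{itemize}
Here $L_x=\langle\sigma v\rangle/V_x$, and
$z_x=(3/\pi^2)V_xT_xm_{\rm s}^2K_2(m_{\rm s}/T_x)$ is the equilibrium number
of $s$ quarks in the cell. We write $r_x=L_xz_x$. The rates may depend on
position, and on time in any bounded, piecewise continuous way; $z_x>0$ is
continuous and piecewise smooth. A single cell is the model of \cite{Ko01}.

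As in \cite{Raf98}, a hadron yield is taken proportional to the number of
ways to pick its constituents. For cell $x$ at the hadronization time $t$
we therefore need the event averages
\begin{equation}\label{def}
a_k=\frac{\langle\bar s_x(\bar s_x-1)\cdots(\bar s_x-k+1)\rangle}{z_x^k}\,,
\qquad h=\frac{\langle s_x\bar s_x\rangle}{z_x^2}\,.
\end{equation}
Thus $a_0=1,a_1,a_2,a_3$ refer to primary
$\bar p,\overline\Lambda,\overline\Xi,\overline\Omega$, and $h$ refers to
hidden strangeness. The dynamics is symmetric under $s\leftrightarrow\bar s$,
so baryons have the same $a_k$.

All moments exist, since the number of pairs ever created is Poisson
distributed. The master equation for
${\cal G}=\langle\prod_x(1+\xi_x)^{s_x}(1+\eta_x)^{\bar s_x}\rangle$ is
\begin{eqnarray}
\partial_t{\cal G}&=&\sum_xL_x(\xi_x+\eta_x+\xi_x\eta_x)
 (z_x^2-\partial_{\xi_x}\partial_{\eta_x}){\cal G}\nonumber\\
&&+\sum_{x,y}w_{xy}\left[(\xi_x-\xi_y)\partial_{\xi_y}
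 +(\eta_x-\eta_y)\partial_{\eta_y}\right]{\cal G}\,.\label{gen}
\end{eqnarray}
Define a linear functional on polynomials in formal variables
$\alpha_x,\beta_x$ by matching Taylor coefficients in
${\cal G}=\langle\exp\sum_xz_x(\xi_x\alpha_x+\eta_x\beta_x)\rangle$.
Then $a_k=\langle\alpha_x^k\rangle=\langle\beta_x^k\rangle$ and
$h=\langle\alpha_x\beta_x\rangle$. Multiplication by $\xi_x$ acts on the
exponential as $z_x^{-1}\partial_{\alpha_x}$, and similarly for $\eta_x$.
Hence Eq.\,(\ref{gen}) is equivalent to
$d\langle f\rangle/dt=\langle{\cal A}f\rangle$ for all polynomials $f$, where
\begin{eqnarray}
{\cal A}&=&\sum_x\left[(W\alpha)_x\partial_{\alpha_x}
 +(W\beta)_x\partial_{\beta_x}\right]\nonumber\\
&&+\sum_x(1-\alpha_x\beta_x)\left[r_x(\partial_{\alpha_x}+\partial_{\beta_x})
 +L_x\partial_{\alpha_x}\partial_{\beta_x}\right],\label{A}\\
(W\alpha)_x&=&\sum_yw_{xy}\frac{z_y}{z_x}(\alpha_y-\alpha_x)-g_x\alpha_x\,,
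 \label{W}\\
g_x&=&\frac1{z_x}\Big[\dot z_x-\sum_y(w_{xy}z_y-w_{yx}z_x)\Big].\label{g}
\end{eqnarray}
Dropping the second derivative in Eq.\,(\ref{A}) gives the usual rate
equation for the local occupancy,
\begin{equation}\label{mf}
\dot\gamma_x=(W\gamma)_x+r_x(1-\gamma_x^2)\,,\qquad\gamma_x(0)=0\,,
\end{equation}
and with it Eq.\,(\ref{old}).

For comoving cells, and diffusion which leaves local equilibrium
stationary, $g=\dot z/z$ is the growth rate of the strange phase space.
The condition $g\ge0$ then holds if $m_{\rm s}/T$ is constant or negligible
and $VT^3$ does not decrease. A fixed mass in a cooling plasma works against
it. We shall say each time whether $g\ge0$ is needed.

Let $K_{xy}(t,u)\ge0$ be the propagator of $\dot\alpha=W\alpha$ from time
$u$ to time $t$. If $g\ge0$, then $\sum_yK_{xy}\le1$.

\subsection{From charge balance to yields}
Apply Eq.\,(\ref{A}) at time $u$ to the square of
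$\sum_yK_{xy}(t,u)(\alpha_y-\beta_y)$. The transport term cancels against
the $u$-derivative of $K$, and $\partial_\alpha+\partial_\beta$ gives zero.
Since $\langle(\alpha_x-\beta_x)^2\rangle=2(a_2-h)$, we find for every history
\begin{equation}\label{sum}
B\equiv h-a_2=\sum_y\int_0^tdu\,K_{xy}^2(t,u)\,L_y(u)\,[1-h_y(u)]\,.
\end{equation}
This is the known evolution of the charge balance function \cite{PP19},
taken at zero separation. The factor $L_y(1-h_y)$ is the net pair production
rate divided by $z_y^2$. Therefore $a_2>h$ is possible only if annihilation
has somewhere exceeded production. This provides a test for the approach to
equilibrium from above, a question raised in \cite{Raf98}.

\section{Quid Invenimus}
\subsection{Occupancy in the unit disc}
{\it If $g\ge0$, there is a complex random field with $|\Gamma_x|\le1$ such
that, for every polynomial $f$,
$\langle f(\alpha,\beta)\rangle={\rm E}f(\Gamma,\Gamma^*)$. In particular}
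\begin{equation}\label{disc}
a_k={\rm E}\,\Gamma_x^k\,,\qquad h={\rm E}\,|\Gamma_x|^2\,.
\end{equation}
Here ${\rm E}$ is an average with a positive probability measure. The field
starts at zero and obeys the It\^o equation
\begin{equation}\label{sde}
d\Gamma_x=\left[(W\Gamma)_x+r_x(1-|\Gamma_x|^2)\right]dt
 +\sqrt{L_x(1-|\Gamma_x|^2)}\;db_x\,,
\end{equation}
with independent complex Brownian motions, $db_xdb_x^*=dt$ and $db_x^2=0$.

To prove this, first replace $1-|\Gamma_x|^2$ by its positive part. The
coefficients are then continuous in $\Gamma$ and grow at most linearly, so a
weak solution exists \cite{IW}. Put $U=\sum_x(|\Gamma_x|-1)_+^3$. The first
two derivatives of each summand vanish inside the disc, while the noise and
the reaction term vanish outside. Only $W$ contributes to $dU$, and $g\ge0$
gives
\[
\dot U\le3\sum_{x,y}w_{xy}\frac{z_y}{z_x}(|\Gamma_x|-1)_+^2(|\Gamma_y|-1)_+
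\le CU\,.
\]
As $U(0)=0$, the field never leaves the disc.

By It\^o's formula, the generator of Eq.\,(\ref{sde}) is ${\cal A}$ with
$\alpha=\Gamma$, $\beta=\Gamma^*$. The entire function
${\rm E}\exp\sum_xz_x(\xi_x\Gamma_x+\eta_x\Gamma_x^*)$ thus solves
Eq.\,(\ref{gen}). Its Taylor coefficients $\tilde P$ at $\xi=\eta=-1$ solve
the master equation with empty initial state, and
$|\tilde P|\le\prod_xe^{2z_x}z_x^{s_x+\bar s_x}/(s_x!\,\bar s_x!)$.
Both $\tilde P$ and the true probabilities $P$ are absolutely summable
against the jump rates. We may therefore sum gain and loss terms separately,
which gives $d\sum|P-\tilde P|/dt\le0$. Hence $\tilde P=P$, and
Eq.\,(\ref{disc}) follows.

The earlier descriptions correspond to particular distributions of $\Gamma$.
Equation (\ref{old}) is a point on the real axis. Canonical equilibrium is
$\Gamma=e^{i\theta}$ with weight $e^{2N\cos\theta}$. Equation (\ref{sde})
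makes the projection angle $\theta$ a dynamical field.

\subsection{Bounds on strange antibaryon yields}
{\it If $g\ge0$, then for all rates and all fireball sizes}
\begin{eqnarray}
|a_2-a_1^2|\le h-a_1^2\,,\qquad h\le1\,,\label{b1}\\
1-a_k\le k^2(1-a_1)\,,\label{b2}\\
\frac{(a_1+a_2)^2}{1+a_1}-1\le a_3\le1-\frac{(a_1-a_2)^2}{1-a_1}\,.\label{b3}
\end{eqnarray}
Equation (\ref{b1}) expresses
$|{\rm E}(\Gamma-a_1)^2|\le{\rm E}|\Gamma-a_1|^2$ and $|\Gamma|\le1$.
For the others, spread each point $\Gamma$ over the unit circle with the
Poisson kernel. This preserves the mean of every $\Gamma^k$, so
$a_k={\rm E}\cos k\theta$ for some distribution of $\theta$. Now
$|\sin(k\theta/2)|\le k|\sin(\theta/2)|$ gives Eq.\,(\ref{b2}). The Schwarz
inequality, applied to
\[
a_1+a_2=2{\rm E}\cos\frac\theta2\cos\frac{3\theta}2\,,\qquad
a_1-a_2=2{\rm E}\sin\frac\theta2\sin\frac{3\theta}2\,,
\]
gives $(a_1\pm a_2)^2\le(1\pm a_1)(1\pm a_3)$, which is Eq.\,(\ref{b3}).
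These are the classical Carath\'eodory--Toeplitz conditions on
trigonometric moments.

A mixture of distributions on the disc is again such a distribution. The
bounds therefore survive averaging over cells, emission times and events,
provided the weights are the same for all species. As an example,
$a_1=0.90$ and $a_2=0.65$ force $0.26\le a_3\le0.38$.

The constants cannot be improved. A single equilibrated cell with large $z$
has $h=1$ and $1-a_k\simeq k^2/4z$. To order $1/z$ it saturates
Eq.\,(\ref{b2}), both sides of Eq.\,(\ref{b3}), and the lower limit on $a_2$
in Eq.\,(\ref{b1}). A mixture of empty and saturated regions reaches the
upper limit $a_2=h$. Nor can $g\ge0$ be dropped: reducing $z$ in an
equilibrated cell, with the reactions switched off, makes $h>1$.

\subsection{An arbitrary fireball history}
We now allow $g$ of either sign, so that massive quarks, cooling and
oversaturation are included. Two numbers characterize the history:
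\begin{equation}\label{eps}
\fl\Theta=\int_0^tdu\,\max_x(r_x+|g_x|)\,,\qquad
\epsilon=\max_{x,\,t'\le t}\sum_y\int_0^{t'}du\,L_y(u)K_{xy}^2(t',u)\,.
\end{equation}
The first counts relaxation times. The second measures the chance that one
given quark and one given antiquark, traced back from the same cell, would
have annihilated each other. For a large static cubic lattice with spacing
$\ell$ and diffusion coefficient $D$, the lattice Green function gives
$\epsilon\le0.13\,\langle\sigma v\rangle/D\ell$. This is about $0.01$ for
$\langle\sigma v\rangle=0.1$\,fm$^2$ and $D=\ell=1$\,fm. The number of
quarks per cell need not be large.

Let $\gamma$ solve Eq.\,(\ref{mf}), let $\tilde K$ be the propagator of
$W-2r\gamma$, and define
\begin{equation}\label{B01}
\fl B_0=\sum_y\int_0^tdu\,K_{xy}^2L_y(1-\gamma_y^2)\,,\qquad
B_1=\sum_y\int_0^tdu\,\tilde K_{xy}^2L_y(1-\gamma_y^2)\,.
\end{equation}
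{\it Then, as $\epsilon\to0$,}
\begin{eqnarray}
a_k=a_1^k-\frac{k(k-1)}4\,a_1^{k-2}(B_0-B_1)+{\cal O}(\epsilon^2)\,,
 \label{main}\\
h=a_1^2+\frac12(B_0+B_1)+{\cal O}(\epsilon^2)\,,\label{mainh}\\
a_1=\gamma_x-\frac12\sum_y\int_0^tdu\,\tilde K_{xy}\,r_y\,(B_0+B_1)_y
 +{\cal O}(\epsilon^2)\,.\label{main1}
\end{eqnarray}
{\it The constants in the errors depend only on $\Theta$ and $k$.}

The proof uses centered correlation functions, as in the theory of
mean-field limits \cite{PPS19}. Below, $C,Q\ge1$ depend only on $\Theta$.
The maximum principle gives $0\le\gamma\le e^\Theta$. Put
$\delta\alpha=\alpha-\gamma$ and $\delta\beta=\beta-\gamma$. Let $\omega_p$
be the largest modulus, over all cells and all times up to the present, of
the mean of a product of $p$ such factors. Then $\omega_0=1$, and the others
start at zero.

\emph{The hierarchy.} By Eq.\,(\ref{A}), the time derivative of a product
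has two kinds of terms. A single factor $\delta\alpha_x$ is replaced by
\begin{equation}\label{one}
(W\delta\alpha)_x-r_x\left[\gamma_x(\delta\alpha_x+\delta\beta_x)
 +\delta\alpha_x\delta\beta_x\right],
\end{equation}
and likewise for $\delta\beta_x$. A pair $\delta\alpha_x,\delta\beta_x$ in the
same cell is replaced by
\begin{equation}\label{two}
L_x\left[1-\gamma_x^2-\gamma_x(\delta\alpha_x+\delta\beta_x)
 -\delta\alpha_x\delta\beta_x\right].
\end{equation}
Integrate each factor with the propagator of $W+g$, and treat all remaining
terms as sources. This propagator has unit row sums and is at most
$e^\Theta K$. By the Schwarz inequality, each of the fewer than $p^2$ pairs
then carries a weight of at most $e^{2\Theta}\epsilon$. With the clock
$\tau=\int du\max_x(r_x+|g_x|)\le\Theta$, we obtain
\begin{equation}\label{hier}
\fl\omega_p(\tau)\le Cp\int_0^\tau d\tau'(\omega_p+\omega_{p+1})
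 +Cp^2\epsilon\,(\omega_{p-2}+\omega_{p-1}+\omega_p)(\tau)\,.
\end{equation}
The last term is absent for $p=1$.

\emph{A crude bound.} Switching off annihilation can only increase the
particle numbers, and hence their factorial moments. It replaces
$1-\alpha\beta$ by $1$ in Eq.\,(\ref{A}). The moments then obey Wick's rule,
with means at most $m=\max(1,\Theta e^\Theta)$ and contractions at most
$\epsilon$. A moment of order $p$ is thus at most $m^pe^{p^2\epsilon/2}$.
It follows that $\omega_p\le Q^p$ for $p\le1/\epsilon$.

\emph{Closing the hierarchy.} Set $\mu=4C(1+eQ)$,
$p_*(\tau)=\epsilon^{-1/8}e^{-\mu\tau}$, and
\[
y_p(\tau)=(\epsilon^{1/4}e^{\mu\tau})^p+(eQ)^pe^{-p_*(\tau)}\,.
\]
For small $\epsilon$ we claim that $\omega_p<y_p$ for all $p\le p_*(0)+1$.
Consider the first time at which equality holds for some $p$. The crude
bound requires $1\le p<p_*(\tau)$. For this $p$, and up to this time,
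\[
dy_p/d\tau\ge\mu p\,y_p\,,\qquad y_{p+1}\le eQ\,y_p\,,\qquad
y_{p-1},\,y_{p-2}\le\epsilon^{-1/2}y_p\,.
\]
The right side of Eq.\,(\ref{hier}) is then at most
$(\frac14+3C\epsilon^{1/4})y_p<y_p$, a contradiction. Consequently
$\omega_p={\cal O}(\epsilon^2)$ for each fixed $p\ge8$.

Summing Eq.\,(\ref{hier}) over $1\le p\le7$ and using Gronwall's lemma gives
$\omega_1,\ldots,\omega_7={\cal O}(\epsilon)$. Summing over $3\le p\le7$,
where $\omega_0$ does not occur, then gives
$\omega_3,\ldots,\omega_7={\cal O}(\epsilon^2)$.

\emph{The leading terms.} By Eq.\,(\ref{one}), the linear evolution of
$\delta\alpha-\delta\beta$ is given by $K$, and that of
$\delta\alpha+\delta\beta$ by $\tilde K$. Equation (\ref{two}) and the
estimates above yield
\[
\langle(\delta\alpha_x-\delta\beta_x)^2\rangle=-2B_0+{\cal O}(\epsilon^2)\,,
\quad
\langle(\delta\alpha_x+\delta\beta_x)^2\rangle=2B_1+{\cal O}(\epsilon^2)\,.
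\]
To this accuracy $\langle\delta\alpha_x^2\rangle=(B_1-B_0)/2$ and
$\langle\delta\alpha_x\delta\beta_x\rangle=(B_0+B_1)/2$. Expansion about
$a_1=\gamma_x+{\cal O}(\epsilon)$ gives Eqs.\,(\ref{main}) and
(\ref{mainh}). The mean of Eq.\,(\ref{one}) gives Eq.\,(\ref{main1}). This
completes the proof.

Successive ratios are thus no longer equal at order $\epsilon$, but one
relation survives: $a_3a_1^3-a_2^3={\cal O}(\epsilon^2)$. For primary yields,
with $a_1$ bounded away from zero,
\begin{equation}\label{cubic}
\frac{\overline\Omega\;\overline\Lambda^{\,3}}{\overline\Xi^{\,3}\;\bar p}
=\left(\frac{\overline\Omega\;\overline\Lambda^{\,3}}
 {\overline\Xi^{\,3}\;\bar p}\right)_{\rm saturated}
 \left[1+{\cal O}(\epsilon^2)\right].
\end{equation}
The volume and all fugacities cancel. If the source is a mixture of cells
whose $a_1$ differ by at most $\sigma$, the third cumulant of $\alpha$ is
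${\cal O}(\epsilon^2+\epsilon\sigma+\sigma^3)$, and so is the error.

\subsection{Two correlation volumes}
For large $N$, the canonical model (\ref{can}), in which
$h=\gamma_{\rm s}^2$, has $a_2/a_1^2\simeq1-1/(2N)$ and
$(h-a_2)/a_1^2\simeq1/N$. The first relation describes the yields, and the
second the balance function at zero separation. Matching them separately to
Eqs.\,(\ref{main}) and (\ref{mainh}) gives
\begin{equation}\label{NN}
N_{\rm yield}=\frac{a_1^2}{B_0-B_1}\,,\qquad
N_{\rm balance}=\frac{a_1^2}{B_0}\,.
\end{equation}
Since $\tilde K\le K$, any history with $\gamma\le1$ has $0\le B_1\le B_0$,
and so $N_{\rm yield}\ge N_{\rm balance}$. The reason is that pair creation
alone leaves the antiquarks Poisson distributed, however close each stays to
its partner. The suppression of $a_2/a_1^2$ is built up by annihilation.

We call a plasma \emph{uniform} if the cells form a periodic lattice with
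constant $z$, a common $r(u)$, and symmetric, translation-invariant hopping
rates. Then $g=0$, and
\[
N(u)=z\Big/\sum_yK_{xy}^2(t,u)
\]
is the equilibrium number of quarks within the diffusion range between $u$
and $t$. It does not increase with $u$, because a doubly stochastic matrix
contracts the Euclidean norm.

Equation (\ref{mf}) now gives $\gamma(u)=\tanh\int_0^ur$. Writing
$\gamma_{\rm s}=\gamma(t)$, we have
$\tilde K/K=(1-\gamma_{\rm s}^2)/(1-\gamma^2(u))$, and therefore
\begin{equation}\label{unif}
\fl B_0=\int_0^{\gamma_{\rm s}}\frac{d\gamma}N\,,\qquad
B_0-B_1=\int_0^{\gamma_{\rm s}}\frac{d\gamma}N
 \left[1-\left(\frac{1-\gamma_{\rm s}^2}{1-\gamma^2}\right)^2\right].
\end{equation}
For continuum diffusion at equilibrium density $n$, one has
$N=n[8\pi D(t-u)]^{3/2}$. The bracket vanishes linearly at $u=t$, so the
integral for $B_0-B_1$ needs no short-distance cutoff.

In Eq.\,(\ref{unif}) the factor $1/N$ rises with $\gamma$ and the bracket
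falls. Chebyshev's integral inequality bounds $(B_0-B_1)/B_0$ by the plain
average of the bracket:
\begin{equation}\label{F}
\frac{N_{\rm balance}}{N_{\rm yield}}\le
\frac{1+\gamma_{\rm s}^2}2-\frac{(1-\gamma_{\rm s}^2)^2}{2\gamma_{\rm s}}
 \,{\rm artanh}\,\gamma_{\rm s}\,.
\end{equation}
Equality holds for perfect mixing. The right side is $0.512$ at
$\gamma_{\rm s}=0.65$ and $0.875$ at $\gamma_{\rm s}=0.9$. At the first of
these occupancies, Eq.\,(\ref{can}) with $N=N_{\rm balance}$ overstates the
leading suppression of $a_2/a_1^2$ by a factor of at least $1.95$.

In a uniform plasma $\dot a_1=r(1-h)\ge0$ exactly, so Eq.\,(\ref{sum}) reads
$B=\int da_1/N\ge a_1/N(0)$. With $h\le1$ and Eq.\,(\ref{b2}), this gives
two further exact bounds:
\begin{equation}\label{limit}
a_2\le1-\frac{a_1}{N(0)}\,,\qquad a_1\le\frac{4N(0)}{4N(0)+1}\,.
\end{equation}
However fast gluon fusion is, the diffusion range limits saturation.

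\subsection{Hadrons from a nearly saturated plasma}
The error in Eq.\,(\ref{main}) is not controlled when $\Theta$ grows without
limit. For $g\ge0$ the disc covers this regime. Choose any $t_1<t$, and let
\[
N_1=\inf_{y,\,u\le t_1}\frac{z_y(u)}{K_{xy}(t,u)}\,,\qquad
\Delta=\sum_y\int_{t_1}^tdu\,K_{xy}\,r_y(1-h_y)\,.
\]
Thus $N_1$ measures the mixing after $t_1$, and $\Delta$ is the part of $a_1$
produced after $t_1$. Let $z_*$ be the smallest value of $z_y(u)$.
{\it Then, with $C_k$ depending on $k$ alone,}
\begin{equation}\label{sat}
\left|1-a_k-\frac{k^2}4B\right|\le
C_k\left[1-h+\left(1+\frac1{z_*}\right)\Delta+\frac1{N_1^2}\right].
\end{equation}
When the right side is small compared with $B$, this is the canonical law
$1-a_k\simeq k^2/4N$, with $N=1/B$ given by Eq.\,(\ref{sum}).

For the proof, follow $\zeta(u)=\sum_yK_{xy}(t,u)\Gamma_y(u)$. It stays in
the disc and ends at $\Gamma_x(t)\equiv\Gamma=X+iY$. By Eq.\,(\ref{sde}),
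$\zeta=A+M$, where $A$ is real and increasing, $M$ is a martingale, both
start at zero, and
\[
\fl dA=\sum_yK_{xy}r_y(1-|\Gamma_y|^2)\,du\,,\qquad
dM\,dM^*=\sum_yK_{xy}^2L_y(1-|\Gamma_y|^2)\,du\,.
\]
Hence $dM\,dM^*\le dA/N_1$ before $t_1$, and $dM\,dM^*\le dA/z_*$ afterwards.

Since $|\zeta|\le1$, the expected future growth of $A$, given the past, never
exceeds 2. Therefore
\[
\fl{\rm E}[A(t)-A(u)]^2=2{\rm E}\int_u^t[A(t)-A(v)]\,dA(v)
\le4{\rm E}[A(t)-A(u)]\,.
\]
The last expression is at most 4 for $u=0$, and equals $4\Delta$ for $u=t_1$.
The Burkholder--Davis--Gundy inequality \cite{IW} bounds the fourth moment of
a continuous martingale by an absolute constant times the second moment of
its quadratic variation. We obtain
\[
{\rm E}|M(t_1)|^4\le C/N_1^2\,,\qquad
{\rm E}|\zeta(t)-\zeta(t_1)|^2\le8\Delta+2\Delta/z_*\,.
\]

Let $\rho$ be the distance of $\Gamma$ from the non-negative real axis.
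As $A(t_1)\ge0$, we have $\rho\le|M(t_1)|+|\zeta(t)-\zeta(t_1)|$, where the
last term is at most 2. Thus ${\rm E}\rho^4$ is at most a constant times the
bracket in Eq.\,(\ref{sat}).

If $X\ge0$, then $\rho=|Y|$ and $1-X\le1-X^2=1-|\Gamma|^2+\rho^2$. If $X<0$,
then $1-|\Gamma|^2+\rho^2=1$. In both cases
$(1-X)^2\le8(1-|\Gamma|^2)+8\rho^4$. So ${\rm E}(1-X)^2$ is also at most a
constant times the bracket.

Finally, ${\rm Re}\,\Gamma^k$ is a polynomial in $X$ and $|\Gamma|^2$, equal
to $\cos(k\arccos X)$ on the unit circle. Hence
\begin{eqnarray*}
1-{\rm Re}\,\Gamma^k=k^2(1-X)+{\cal O}\left((1-X)^2+1-|\Gamma|^2\right),\\
2(1-X)=Y^2+(1-X)^2+1-|\Gamma|^2\,.
\end{eqnarray*}
Averaging, with ${\rm E}Y^2=(h-a_2)/2=B/2$, proves Eq.\,(\ref{sat}).

\subsection{Approach to chemical equilibrium}
Consider a uniform plasma on a $d$-dimensional cubic lattice of spacing
$\ell$, with constant $L>0$, $z=n\ell^d$, and hopping rate $D/\ell^2$ to each
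neighbor. Take the infinite volume limit first.
{\it Then, as $t\to\infty$,}
\begin{equation}\label{tail}
1-a_k=\frac{k^2}{4nV_{\rm c}}\,[1+o(1)]\,,\qquad V_{\rm c}=(8\pi Dt)^{d/2}\,.
\end{equation}
Neither the cross section nor the cell size appears. The exponential
approach predicted by Eq.\,(\ref{mf}) is replaced by a power law. Such tails
in reversible reactions were predicted by Zeldovich and Ovchinnikov
\cite{ZO77}, and Rey and Cardy \cite{RC99} computed their amplitude for
$A+B\leftrightarrow C$ by a systematic approximation. The proof below starts
from the empty state and covers every $k$.

The estimates we use have constants independent of the lattice size. By
Eqs.\,(\ref{A}) and (\ref{disc}), the moments are uniformly Lipschitz in
time, so the estimates pass to any infinite volume limit point. Put
$\delta=1-a_1$. Then $\delta\ge0$, $\delta(0)=1$ and
$\dot\delta=-r(1-h)\le0$. The function $q(u)=\sum_yK_{xy}^2(u,0)$ decreases.
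The local central limit theorem gives $q(u)\sim\ell^d(8\pi Du)^{-d/2}$ and
$K_{xy}(u,0)\le Cu^{-d/2}$. Constants may now depend on the fixed rates.
Equation (\ref{sum}) becomes
\begin{equation}\label{conv}
B(t)=\frac1z\int_0^tdu\,q(t-u)\,|\dot\delta(u)|\,.
\end{equation}

Choose $t_1=t-t^{3/4}$ and set $J(t)=\delta(t_1)-\delta(t+1)$, so that
$\Delta\le J$. By translation invariance, hopping cannot increase
${\rm E}|\Gamma_x|^2$. Equation (\ref{sde}) thus gives
$\dot h\le(2r+L)(1-h)$, and integration over $[t,t+1]$ shows
$1-h(t)\le CJ$. Equation (\ref{sat}) now reads
\begin{equation}\label{satJ}
1-a_k=\frac{k^2}4B+{\cal O}(J+t^{-3d/4})\,.
\end{equation}

Split the integral (\ref{conv}) at $t/2$ and $t_1$. The three parts are at
most $Ct^{-d/2}$, $Ct^{-3d/8}\delta(t/2)$ and $CJ$. Insert these in
Eq.\,(\ref{satJ}) with $k=1$, use $\delta(t+1)\le\delta(t)$, and collect the
terms in $\delta(t+1)$:
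\[
\delta(t+1)\le\frac C{1+C}\,\delta(t_1)+t^{-d/2}+t^{-3d/8}\delta(t/2)\,.
\]
For large $t$ this implies
$(t+1)^{d/2}\delta(t+1)\le\kappa\sup_{u\le t}u^{d/2}\delta(u)+2$ with
$\kappa<1$. Therefore $\delta={\cal O}(t^{-d/2})$.

It follows that $|\dot\delta|$ has unit integral. By dominated convergence
the first part of Eq.\,(\ref{conv}) is asymptotic to $q(t)/z$, and the second
is negligible. So
\begin{equation}\label{last}
1-a_k=\frac{k^2q(t)}{4z}\,[1+o(1)]+{\cal O}(J(t))\,.
\end{equation}
Fix $\nu>0$. The interval $[t,(1+\nu)t]$ contains of order $t^{1/4}$ disjoint
windows $[t'-t'^{3/4},t'+1]$, whose values $J(t')$ add up to at most
$\delta(t)$. It therefore contains a time at which $J=o(q)$, and at that time
$\delta\sim q/4z$. Since $\delta$ is monotone and $\nu$ is arbitrary,
$\delta\sim q/4z$ at all large times. This in turn gives $J=o(q)$ at all
large times, and Eq.\,(\ref{last}) becomes Eq.\,(\ref{tail}).

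\section{Quid Restat: What remains?}
The quark-chemistry rule (\ref{old}) is the $\epsilon\to0$ limit of the
kinetics, and canonical suppression emerges near saturation. Between the two,
Eqs.\,(\ref{main})--(\ref{main1}) give the yields in terms of the cross
section, the diffusion coefficient and the fireball history. No correlation
volume has to be supplied.

These are statements about the model of section 1.2. It omits Pauli blocking,
initial strangeness, unequal transport of $s$ and $\bar s$, competition
between hadrons for the same quark, and hadronic rescattering. Identifying
$h$ with the $\phi$ yield further assumes that recombination ignores the
origin of the two constituents, a point relevant to \cite{CS26}. The
relations among the $a_k$ do not need that assumption. The constants in
Eqs.\,(\ref{main}) and (\ref{sat}) have not been optimized: these equations
fix the order of the error, not a numerical error bar. No fit to data has
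been made. The next steps are as follows.

\section*{\bf Experiment}
\begin{enumerate}
\item Test Eqs.\,(\ref{b3}) and (\ref{cubic}) as functions of multiplicity,
after removing resonance feed-down.
\item Extract the correlation volume separately from yields and from
strangeness correlations in undersaturated systems, for comparison with
Eq.\,(\ref{F}).
\end{enumerate}

\section*{\bf Theory}
\begin{enumerate}
\item Evaluate Eq.\,(\ref{B01}) on viscous hydrodynamic backgrounds.
\item Solve Eq.\,(\ref{sde}) for the smallest systems, where $\epsilon$ is
not small. For $g\ge0$ its variables are bounded and its weights are positive.
\item Extend the representation to Fermi statistics.
\end{enumerate}

\end{document}
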